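\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathfrak g}
\newcommand{\W}{\mathcal W}
\newcommand{\tW}{\widetilde{\mathcal W}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\res}{\operatorname{res}}
\title[The affine-Virasoro Weil complex]{The Cohomology Algebra of the
Affine-Virasoro Semi-Infinite Weil Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The cohomology of the semi-infinite Weil complex of the Virasoro algebra
was computed as a vector space by Feigin-Frenkel, and as an algebra in
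the sense of Lian-Zuckerman by Linshaw. We solve both problems for the
affine-Virasoro algebra of an arbitrary finite-dimensional Lie algebra
$\G$. We express the cohomology through ordinary Lie algebra cohomology
of $\G$, give explicit cocycles, and determine the dot product, the
bracket and the Batalin-Vilkovisky operator. For semisimple $\G$ we obtain
a closed presentation in terms of invariant polynomials. The case $\G=0$
gives a new proof of the Feigin-Frenkel theorem and corrects one of
Linshaw's bracket relations.
\end{abstract}
\maketitle

\section{Introduction}
The semi-infinite cohomology \cite{F}\cite{FGZ} of a graded Lie algebra
with coefficients in a module is defined only when an anomaly vanishes.
Feigin and Frenkel \cite{FF} observed that the $\be\ga$-system on the
adjoint representation always meets this condition, and called the
resulting complex the semi-infinite Weil complex. When this complex is a
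vertex algebra with an exact Virasoro element, its cohomology carries the
operations of Lian-Zuckerman \cite{LZ}: a {\it dot product}, a
Batalin-Vilkovisky (BV) operator $\Delta$, and a {\it bracket}.

For the Virasoro algebra, the dimensions of the cohomology groups were
found in \cite{FF} from the structure theory of Feigin-Fuchs modules.
Starting from that result, Linshaw \cite{L} showed that the cohomology is
a polynomial algebra $\C[x,y]$ with $x$ even and $y$ odd, and described
its bracket. To our knowledge, the Lian-Zuckerman algebra of no other Weil
complex has been determined. Weil complexes of loop algebras are studied
in \cite{A}\cite{P}, and strong generators of the relative cohomology for
$\mathfrak{sl}_N$ are given in \cite{He}. Their Virasoro element is not
exact, and we do not treat them here.

We consider the centerless affine-Virasoro algebra
$$\C[z,z^{-1}]\partial_z\ltimes\G[z,z^{-1}],$$
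where $\G$ is any finite-dimensional complex Lie algebra, and denote its
semi-infinite Weil complex by $\W(\G)$. The complex of \cite{L} is $\W(0)$.
Sections 2--4 define $\W(\G)$ and the cohomology operations, and extend
Linshaw's cocycles $x,y$ to every $\G$. In Section 5 we invert the ghost
field $\ga$. The localized complex reduces to an algebra of polyvector
fields, and the polar parts reduce to a classical Weil algebra. Section 6
assembles these two pieces, and Section 7 treats semisimple $\G$.
Inverting $\ga$ is an algebraic counterpart of the bosonization \cite{FMS}
used in \cite{FF}, but we need neither the cohomology computed in
\cite{FF} nor any representation theory of the Virasoro algebra.

Write $S^+=\bigoplus_{r>0}S^r$. Let $\overline W$ be the quotient of the
Chevalley-Eilenberg complex $S^+\G^*\otimes\wedge\G^*$ by the images of the
Koszul maps $\wedge^m\G^*\to\G^*\otimes\wedge^{m-1}\G^*$. Let $x$ be an
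even variable of degree $0$, and let $y,\xi,\theta$ be odd variables of
degree $1$.

\begin{thm}\label{main1}
For every finite-dimensional Lie algebra $\G$,
$$H^*(\W(\G))\ \cong\ \C[x,y]\otimes\big(\C\oplus H^{*-2}(\overline W)\big)
\ \oplus\ \C[x,\xi,\theta]\otimes H^*(\G,S^+\G).$$
The dot product and BV operator, and hence the bracket, are given on
explicit representatives by the formulas of Theorem \ref{products}.
\end{thm}

For semisimple $\G$, put $Z=S(\G)^\G$, $Z^\vee=S(\G^*)^\G$ and
$\Lambda=(\wedge\G^*)^\G$. A subscript $+$ denotes the part of positive
degree. Let $h=\frac12(\dim\G+1)$.

\begin{thm}\label{main2}
If $\G$ is semisimple, then $H^*(\W(\G))\cong(R\oplus I)\otimes\Lambda$ as
an associative algebra. Here $R$ is the subalgebra
$\C[x,y]+Z_+[x,\xi,\theta]$ of $Z[x,\xi,\theta]$, with $y=x\xi+h\theta$,
and $I=\C[x,y]\otimes Z^\vee_+$ is an ideal of square zero generated in
degree $2$. The action of $R$ on $I$ and the BV operator are given in
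closed form in Theorem \ref{semisimple}.
\end{thm}

For $\G=0$ we recover $\C[x,y]$. The degree zero part turns out to be the
module of functions over the Lie algebra $H^1$, and not the adjoint module
as stated in \cite{L}; see Corollary \ref{vir}.

\section{Vertex Algebras}
We use the circle product notation of \cite{L}, and refer to \cite{K} for
the foundations. For elements $u,v$ of a vertex superalgebra, we write
$u(z)=\sum u(m)z^{-m-1}$ and $u\circ_mv=u(m)v$. The Wick product is
$u\cdot v=u\circ_{-1}v$. We say that $u,v$ {\it commute} if $u\circ_mv=0$
for all $m\ge0$. On a subalgebra generated by commuting elements, the Wick
product is associative and supercommutative. Each $u(0)$ is a derivation
of all circle products, and we have the standard identities
\begin{gather}
[u(m),v(l)]=\sum_{r\ge0}\binom mr(u\circ_rv)(m+l-r),\label{comm}\\
u\circ_0v=-(-1)^{|u||v|}\sum_{r\ge0}\frac{(-\partial)^r}{r!}(v\circ_ru),
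\label{skew}\\
(u\cdot v)\cdot w-u\cdot(v\cdot w)=\sum_{r\ge0}
\frac{\partial^{r+1}u\cdot(v\circ_rw)
+(-1)^{|u||v|}\partial^{r+1}v\cdot(u\circ_rw)}{(r+1)!}.\label{assoc}
\end{gather}
Throughout, $\C[\cdots]$ is a free supercommutative algebra, partial
derivatives act from the left, and repeated indices are summed.

\subsection{Ghost systems}
Let $C^l_{ij}$ be the structure constants of $\G$ in a fixed basis. Put
$n=\dim\G$ and $h=\frac12(n+1)$. Let $\tau\in\G^*$ be the trace of the
adjoint representation, so that $\tau_i=C^j_{ij}$.

Let $\W=\W(\G)$ be the tensor product of $bc$- and $\be\ga$-systems with
the following generators, where $1\le i\le n$.
$$\begin{array}{l|cccc|cccc}
 &c&\ga&\psi^i&A^i&b&\be&\chi_i&B_i\\ \hline
\text{weight}&-1&-1&0&0&2&2&1&1\\
\text{ghost number}&1&0&1&0&-1&0&-1&0\\
\text{charge}&0&1&0&1&0&-1&0&-1
\end{array}$$
The ghost number of $u$ is denoted by $|u|$, and it determines the parity.
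We call the first four fields {\it coordinates} and the last four their
conjugate {\it momenta}. The defining OPEs are
$\pi(z)\phi(w)\sim(z-w)^{-1}$ for a coordinate $\phi$ and its momentum
$\pi$; all other pairs commute. We regard $\psi$ and $A$ as $\G$-valued,
and we abbreviate
$$s=\partial c,\qquad t=\partial\ga.$$

As a vector space, $\W$ is the free supercommutative algebra on the
generators and their derivatives. {\it Juxtaposition in $\W$ denotes the
product of this algebra}, that is, the fully normally ordered product. It
differs from the Wick product by contractions. For $m\ge0$, the mode
$\pi(m)$ acts as $m!\,\partial/\partial(\partial^m\phi)$, and $\phi(m)$
acts as $\pm m!\,\partial/\partial(\partial^m\pi)$. Hence the commutative
subalgebra $\cO$ generated by the coordinates is its own commutant.

\subsection{Localization}
The space $\tW=\W[\ga^{-1}]$ is a vertex algebra containing $\W$, in which
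$\ga^{-1}$ has weight $1$ and the modes above act by the same formulas
\cite{MSV}. Write $\widetilde\cO=\cO[\ga^{-1}]$. For
$U,G\in\widetilde\cO$ and a momentum $\pi$ conjugate to $\phi$, expanding
the normally ordered product in modes gives
\begin{equation}\label{wick}
(U\pi)\cdot G=U\pi G+\sum_{m\ge0}\frac{\partial^{m+1}U}{m+1}\,
\frac{\partial G}{\partial(\partial^m\phi)}.
\end{equation}

\section{BRST Cohomology}
Define the following elements of $\W$:
$$j=\ga\be+A^iB_i,\qquad k=\ga b+A^i\chi_i,\qquad
E=\be c\partial c+B_i\big(c\partial\psi-\tfrac12[\psi,\psi]\big)^i.$$
The operator $j(0)$ measures charge. The Koszul differential $K=k(0)$
sends $c,\psi^i,\be,B_i$ to $\ga,A^i,-b,-\chi_i$ and kills the other
generators. Thus $K^2=0$ and $Kj=-k$.

\begin{defn}
The semi-infinite Weil complex of the affine-Virasoro algebra of $\G$ is
$\W$ with the differential $Q=J(0)$, where $J=-KE$.
\end{defn}

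Equivalently, $Q=[E(0),K]$, so $Q$ anticommutes with $K$. This way of
writing the differential comes from topological gravity
\cite{EKYY}\cite{G}. On the coordinates it gives
\begin{equation}\label{Qcoord}
\begin{aligned}
Qc&=c\partial c,& Q\psi&=c\partial\psi-\tfrac12[\psi,\psi],\\
Q\ga&=c\partial\ga-\ga\partial c,& QA&=c\partial A-\ga\partial\psi-[\psi,A],
\end{aligned}
\end{equation}
and $J=b\,Qc+\be\,Q\ga+\chi_iQ\psi^i+B_iQA^i$. This is the usual cubic
BRST current with coefficients in the adjoint $\be\ga$-system. For $\G=0$
it agrees with the current of \cite{L} up to a total derivative.

\begin{lem}\label{Qlem}
We have $Q^2=0$. The element $Qb$ is the Virasoro element $L$ that defines
the weight grading. With $p_i=K(cB_i)=\ga B_i+c\chi_i$, we have
\begin{equation}\label{Qmom}
QB_i=\partial(cB_i)-C^l_{ij}\psi^jB_l,\qquad
Q\chi_i=\partial p_i-C^l_{ij}K(\psi^jB_l).
\end{equation}
\end{lem}
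\begin{proof}
The derivation $Q^2$ commutes with $K$. It kills $c$ and $\psi$ by
\eqref{Qcoord} and the Jacobi identity, so it kills $\cO$. Therefore it
maps each momentum into the commutant $\cO$. Since $\cO$ has no elements
of charge $-1$, we get $Q^2\be=Q^2B_i=0$. Applying $K$ gives
$Q^2b=Q^2\chi_i=0$.

The operator $E(0)$ kills $\be$ and $B_i$, and by \eqref{skew},
$$E(0)\chi_i=C^l_{ij}\psi^jB_l-\partial(cB_i),\qquad
E(0)b=-2\be\partial c-c\partial\be-B_i\partial\psi^i.$$
This gives \eqref{Qmom}, as well as
$$Qb=2\be\partial\ga+\ga\partial\be-2b\partial c+c\partial b
+B_i\partial A^i-\chi_i\partial\psi^i=L.\qedhere$$
\end{proof}

\section{Algebraic Structure of $H^*(\W)$}
We recall the operations of \cite{LZ}, which apply equally to $\W$ and to
$\tW$. Let $\Delta=b(1)=\partial/\partial s$. Since $[Q,\Delta]=L_0$, all
cohomology has weight zero. It therefore suffices to study the weight zero
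subcomplexes $\W_0$ and $\tW_0$, and $\Delta$ acts on their cohomology.
The products $\circ_m$ with $m\ge0$ lower the weight and so vanish in
cohomology. The Wick product thus induces an associative, graded
commutative {\it dot product}. The {\it bracket} is
$\{u,v\}=(-1)^{|u|}(b\circ_0u)\circ_0v$. By \eqref{comm},
\begin{equation}\label{BVop}
[\Delta,u(-1)]=(b\circ_0u)(0)+(\Delta u)(-1),
\end{equation}
so that
\begin{equation}\label{BV}
(-1)^{|u|}\{u,v\}=\Delta(u\cdot v)-(\Delta u)\cdot v-(-1)^{|u|}u\cdot\Delta v.
\end{equation}
The dot product and $\Delta$ therefore determine the whole structure.

\begin{lem}\label{xy}
The elements
$$y=cj+(h+1)s+\tau(\psi),\qquad x=Ky=\ga j+ck+(h+1)t+\tau(A)$$
are cocycles, and $Qk=\partial x$. Moreover, $\Delta y=h+1$, $\Delta x=0$,
and $[\Delta,x(-1)]=K$.
\end{lem}
\begin{proof}
Wick's theorem gives
$$k\circ_1E=-cj-s-\tau(\psi),\qquad k\circ_2E=(n+1)c,\qquad
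k\circ_rE=0\quad(r>2).$$
The term $-cj$ comes from single contractions, and the others from double
contractions. By \eqref{skew}, $E(0)k=J-\partial y$ and $E(0)j=E$. Hence
$Qj=-E(0)k-KE=\partial y$. It follows that $\partial Qy=0$. Since
$\ker\partial=\C$ and $|Qy|=2$, we get $Qy=0$. Applying $K$ gives $Qx=0$
and $Qk=\partial x$. The last assertions follow from \eqref{BVop} and
$b\circ_0x=k$.
\end{proof}

For $\G=0$ these are the cocycles $x,y$ of \cite{L}.

\section{The Localized Complex and its Polar Part}
\subsection{Polyvector fields}
Consider the odd weight zero elements
$$\xi=c/\ga,\qquad\zeta^i=\psi^i-\xi A^i,\qquad
\theta=\ga\,\partial\xi=s-t\xi$$
of $\widetilde\cO$. We have $K\xi=1$, and $K$ kills $\zeta^i$, $\theta$ and
$p_i$. The operator $p_i(0)$ acts on the coordinates as
$\ga\partial_{A^i}+c\partial_{\psi^i}$, which kills $\ga$, $\xi$ and
$\zeta^j$. Hence $p_i,\zeta^i,\xi,\ga$ generate a commutative vertex
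subalgebra $\cU$ of $\tW$, and $\theta\in\cU$.

Introduce the abstract polynomial superalgebras
$$\cP^0=\C[\zeta^i,\xi,\theta]\ \subset\ \cP=\C[p_i,\zeta^i,\xi,\theta]
\ \subset\ \cP[x].$$
Let $\iota:\cP\to\cU$ be the evident homomorphism for the Wick product,
and extend it to $\cP[x]$ by $\iota(x^mu)=x(-1)^m\iota(u)$. On $\cP^0$ we
omit $\iota$. Put
$$D_i=t\partial_{A^i}+s\partial_{\psi^i}.$$
Since $D_i\zeta^j=\delta^j_i\theta$, formula \eqref{wick} gives
\begin{equation}\label{pu}
p_i\cdot u=(\ga B_i+c\chi_i)u+\theta\,\partial_{\zeta^i}u,\qquad u\in\cP^0.
\end{equation}

Let $d_0$ be the derivation of $\cP[x]$ that kills $x,\xi,\theta$ and
satisfies $d_0\zeta=-\frac12[\zeta,\zeta]$ and
$d_0p_i=C^l_{ji}\zeta^jp_l$. It is the Chevalley-Eilenberg differential of
$\G$ with coefficients in $S\G$. Put
$$\partial_\tau=\tau_i\partial_{p_i},\qquad d=d_0+\theta\partial_\tau,\qquad
\Delta_0=\partial_{p_i}\partial_{\zeta^i}.$$

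\begin{lem}\label{model}
The map $\iota$ intertwines $d$ with $Q$, and
$\partial_x\partial_\xi+\Delta_0+\partial_\theta$ with $\Delta$. It is an
injective quasi-isomorphism $\cP[x]\to\tW_0$, and it induces an
isomorphism of algebras in cohomology.
\end{lem}
\begin{proof}
From \eqref{Qcoord} we get $Q\xi=0$ and $Q\ga^{-1}=\partial\xi$, hence
$Q\theta=0$. Since $\zeta=K(\xi\psi)$,
$$Q\zeta=K(\xi\,Q\psi)=-\tfrac12K(\xi[\zeta,\zeta])=-\tfrac12[\zeta,\zeta].$$
By \eqref{Qmom}, $Q(cB_i)=C^l_{ij}c\psi^jB_l$. Applying $-K$ and using
\eqref{pu}, we find
$$Qp_i=-C^l_{ij}(\ga B_l+c\chi_l)\zeta^j
=C^l_{ji}\,p_l\cdot\zeta^j+\tau_i\theta.$$
As $Qx=0$, the map $\iota$ is a chain map.

The operator $b(0)=\partial/\partial c$ sends $p_i,\zeta^i,\xi,\theta$ to
$\chi_i,-A^i/\ga,1/\ga,-t/\ga$. The zeroth modes of these four elements
act on $\iota(\cP)$ as $\partial_{\zeta^i},\partial_{p_i},0,0$. Also
$\Delta\theta=1$, and $\Delta$ kills the other generators of $\cP$.
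Induction on the degree, using \eqref{BVop}, shows that $\Delta$ acts on
$\iota(\cP)$ as $\Delta_0+\partial_\theta$. The term
$\partial_x\partial_\xi$ comes from $[\Delta,x(-1)]=K$, because $K$
commutes with $x(-1)$ and acts on $\iota(\cP)$ as $\partial_\xi$.

Now filter $\tW$ by the number of momenta in a monomial, and $\cP[x]$ by
the degree in $x$ and the $p_i$. These filtrations are exhaustive, bounded
below, and respected by $\iota$ and the differentials. On
$\operatorname{gr}\tW$ the Wick product becomes the free product, and $Q$
becomes a derivation commuting with $\partial$. The algebra
$\operatorname{gr}\tW$ is freely generated by
$$e=\ga^{-1},\quad\alpha^i=-A^i/\ga,\quad\xi,\quad\zeta^i,\quad
\bar x=\ga j+ck,\quad p_i,\quad k,\quad\chi_i$$
and their derivatives, with $e$ inverted. Indeed, one solves successively
for $\ga,A,c,\psi,B,b,\be$. In particular $\iota$ is injective.

Let $\nu$ be the grading in which $\psi,A$ have degree $1$, $\chi,B$ have
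degree $-1$, and the other generators have degree $0$. Write $Q=Q'+Q''$,
where $Q''$ collects the terms containing structure constants. Then $Q'$
preserves $\nu$ and $Q''$ raises it by one. By \eqref{Qcoord},
\eqref{Qmom} and Lemma \ref{xy},
$$Q'e=\partial\xi,\qquad Q'\alpha^i=\partial\zeta^i,\qquad
Q'k=\partial\bar x,\qquad Q'\chi_i=\partial p_i,$$
and $Q'$ kills $\xi,\zeta^i,\bar x,p_i$. So $(\operatorname{gr}\tW,Q')$ is
the tensor product of $\C[\bar x,p_i,\zeta^i,\xi]$, of Koszul complexes
with cohomology $\C$, and of the de Rham complex
$\C[e^{\pm1},\partial\xi]$ of $\C^*$. The last factor has cohomology
spanned by $1$ and $\partial\xi/e=\theta$. Thus the $Q'$-cohomology is
exactly $\operatorname{gr}\cP[x]$.

The part of $\operatorname{gr}\tW$ with given weight, charge and number of
momenta is finite-dimensional. To see this, grade by weight plus charge.
Among the original generators and their derivatives, only finitely many
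lie below a given degree, only the odd element $c$ has negative degree,
and the only even elements of degree zero are $B_i$ and $\ga$. The number
of $B_i$ is bounded, and the exponent of $\ga$ is fixed by the weight.
Hence the filtration by $\nu$ is finite on each such part. It follows that
$\operatorname{gr}\iota$, and then $\iota$, is a quasi-isomorphism.

Finally, $H^*(\cP[x])=H^*(\cP)[x]$. The map $\iota$ is multiplicative on
$\cP$, and the dot product is associative and commutative in cohomology.
This gives the last assertion.
\end{proof}

Apart from the variable $\theta$, the algebra $\cP[x]$ consists of the
polyvector fields on $\C\oplus\G^*$. Polyvector fields appear in a similar
role in \cite{LZ}\cite{GGT}. We also write $y$ for the element
$x\xi+h\theta+\tau(\zeta)$ of $\cP[x]$, which is justified by the next
lemma.

\begin{lem}\label{ylem}
For $u\in\cP$ we have $y\cdot\iota(u)=\iota(yu-\theta\partial_\tau u)$.
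\end{lem}
\begin{proof}
By \eqref{wick}, $x\cdot\xi=cj+s+ht\xi+\tau(A)\xi$. This proves the case
$u=1$.

The operator $x(0)$ sends $\ga,c,A,\psi$ to $\ga^2,\ga c,\ga A,cA$, and
there are no double contractions between $x$ and $p_i$. So $x$ commutes
with $\xi$ and $\zeta^i$. Its only nonzero products $\circ_r$, $r\ge0$,
with the other generators of $\cP$ are $x\circ_0\theta=\ga\theta$ and
$x\circ_0p_i=-\tau_i\ga$. These lie in $\cU$, so \eqref{comm} gives
$$x\circ_0\iota(u)=\ga\cdot\iota(\theta\partial_\theta u-\partial_\tau u),
\qquad x\circ_r\iota(u)=0\quad(r>0).$$
Since $\ga\,\partial\xi=\theta$ and $\theta^2=0$, formula \eqref{assoc}
yields $(x\cdot\xi)\cdot\iota(u)=\iota(x\xi u-\theta\partial_\tau u)$.
\end{proof}

\subsection{Polar parts}
The $\W$-module $\cM=\tW/\W$ has a basis of monomials containing a negative
power of $\ga$. Such a power has weight at least $1$, and the only other
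factor that can have negative weight is $c$. Hence $\cM$ has no negative
weights, and
$$\cM_0=\Omega\,\xi,\qquad\Omega=W[t,s],\qquad
W=\C[A^i,\psi^i]=S\G^*\otimes\wedge\G^*.$$
Define $\res:\tW_0\to\Omega$ by $G\equiv\res(G)\xi \pmod\W$, and use it to
identify $\cM_0$ with $\Omega$. Let $d$ be the Chevalley-Eilenberg
differential on $\Omega$, given by $d\psi=-\frac12[\psi,\psi]$,
$dA=-[\psi,A]$ and $dt=ds=0$. Note that $K$ acts on $\Omega\subset\cO$ as
$t\partial_s+A^i\partial_{\psi^i}$. Put
$$N=t\partial_t+A^i\partial_{A^i},\qquad Y=s(N+h)+\tau(\psi),\qquad
X=t(N+h)+sK+\tau(A).$$
Let $\varpi$ be the action of $\cP$ on $\Omega[t^{-1}]$ given by the
supercommuting operators
$$p_i\mapsto D_i,\qquad\zeta^i\mapsto\psi^i-sA^i/t,\qquad
\xi\mapsto s/t,\qquad\theta\mapsto0.$$

\begin{lem}\label{polar}
The operators $Q,K,\Delta,p_i(-1),y(-1),x(-1)$ act on $\cM_0$ as
$d,K,\partial_s,D_i,Y,X$, respectively. If $v\in\cP$ and $\iota(v)\in\W$,
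then $\iota(v)(-1)$ acts on $\cM_0$ as $\varpi(v)$.
\end{lem}
\begin{proof}
Let $F\in\Omega$ and $G=F\xi$. Multiplication by $c$ kills $G$, and
multiplication by $\ga$ sends $G$ into $\W$. So the claims for
$Q,K,\Delta$ follow from \eqref{Qcoord} and the definitions, and the claim
for $p_i$ follows from \eqref{wick}. The same formula gives, modulo $\W$,
\begin{align*}
y\cdot G&\equiv\big((h+1)s+\tau(\psi)\big)G+\partial(c\ga)\partial_\ga G
+\tfrac12\partial^2(c\ga)\partial_tG+\partial(cA^i)\partial_{A^i}G\\
&\equiv\big((h+1)s+\tau(\psi)-s+st\partial_t+sA^i\partial_{A^i}\big)G.
\end{align*}
Thus $y(-1)$ acts as $Y$, and $x(-1)=[K,y(-1)]$ acts as $KY+YK=X$.

For homogeneous $u\in\W$, let $o(u)$ be the action on $\cM_0$ of its
weight-preserving mode. If $u$ and $u'$ commute, then
$o(u\cdot u')=o(u)o(u')$, because modes that lower the weight kill $\cM_0$.
For large $m$, the element $\ga^m\cdot\iota(v)$ is a polynomial in the
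commuting elements $p_i,\ga,c,\ga\zeta^i,\ga\theta$ of $\W$. The map $o$
sends these to $D_i,t,s,t\psi^i-sA^i,0$. Therefore
$t^mo(\iota(v))=t^m\varpi(v)$, and we may cancel $t^m$.
\end{proof}

Consequently the chain map $\rho=\res\circ\,\iota:\cP[x]\to\Omega$ is
explicit. For $f\in\wedge\G^*$, write $f$ for both $f(\zeta)\in\cP$ and
$f(\psi)\in\Omega$. Since $f(\zeta)=f(\psi)-\xi Kf(\psi)$, we have
\begin{equation}\label{rho}
\begin{gathered}
\rho(f\xi)=f,\qquad\rho(f)=(-1)^{|f|}Kf,\\
\rho(\theta f\xi)=sf,\qquad\rho(\theta f)=(-1)^{|f|}(sKf-tf),\\
\rho(p_iu)=D_i\rho(u)\quad(u\in\cP),\qquad
\rho(xu)=X\rho(u)\quad(u\in\cP[x]).
\end{gathered}
\end{equation}

\section{The Weil Complex of the Affine-Virasoro Algebra}
Let $\mathcal C=\cP[x]\oplus\Omega$, with differential
$(u,F)\mapsto(du,\rho(u)-dF)$ and with $F$ placed in degree $|F|+2$. The map
$$\mathcal C\to\W_0,\qquad
(u,F)\mapsto\iota(u)-Q(F\xi)-(\rho(u)-dF)\xi$$
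is a chain map. It is a quasi-isomorphism, by Lemma \ref{model} and the
five lemma applied to $0\to\W_0\to\tW_0\to\Omega\to0$. For a cocycle
$(u,F)$, we write $[u,F]\in H^*(\W)$ for the class of its image
\begin{equation}\label{rep}
\iota(u)-Q(F\xi)\ \in\ \W.
\end{equation}
The class is unchanged if $F\xi$ is replaced by any $G\in\tW_0$ with
$\res G=F$.

We single out two subspaces of $\mathcal C$. Let $\mathfrak m\subset\cP$
be the ideal generated by the $p_i$, let $W^+=S^+\G^*\otimes\wedge\G^*$,
and put
$$\cK=(1-\theta\Delta_0)\mathfrak m\subset\cP,\qquad
\cN=\wedge\G^*\oplus W^+\subset\cP^0\oplus\Omega.$$
By \eqref{rho}, $\cN$ is a subcomplex.

\begin{lem}\label{Klem}
We have $\cP=\cK\oplus\cP^0$ as complexes, $\rho(\cK)=0$, and
$H^*(\cK)\cong\C[\xi,\theta]\otimes H^*(\G,S^+\G)$.
\end{lem}
\begin{proof}
The operator $\sigma=1-\theta\Delta_0$ has inverse $1+\theta\Delta_0$ and
fixes $\cP^0$. By Lemma \ref{model}, $d$ anticommutes with
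$\Delta_0+\partial_\theta$. Hence $\Delta_0d+d\Delta_0=-\partial_\tau$, and
$$\sigma^{-1}d\sigma=d+\theta(\Delta_0d+d\Delta_0)=d_0.$$
The first and third claims follow, since $(\cP,d_0)$ is the direct sum of
the subcomplexes $\mathfrak m$ and $\cP^0$.

Next, $\sigma p_i=(p_i-\theta\partial_{\zeta^i})\sigma$. So $\cK$ lies in
the span of the elements $P(p)(p_i-\theta\partial_{\zeta^i})u$, with $P$ a
polynomial and $u\in\cP^0$. By \eqref{pu}, $\iota$ sends such an element
to $P(p)\cdot\big((\ga B_i+c\chi_i)u\big)$. This lies in $\W$, because $u$
has the form $u_0+u_1\xi$ with $u_0,u_1\in\cO$.
\end{proof}

The next two theorems together prove Theorem \ref{main1}.

\begin{thm}\label{linear}
The dot product gives an isomorphism of vector spaces
$$\C[x,y]\otimes H^*(\cN)\ \oplus\ \C[x]\otimes H^*(\cK)
\ \longrightarrow\ H^*(\W).$$
Moreover, $H^*(\cN)\cong\C\oplus H^{*-2}(\overline W)$.
\end{thm}
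\begin{proof}
By Lemma \ref{Klem}, $\mathcal C$ is the direct sum of the subcomplexes
$\cK[x]$ and $\cP^0[x]\oplus\Omega$.

Since $h\ne0$, we may replace the generator $\theta$ by $y$. Thus
$\cP^0[x]=\C[x,y]\otimes\C[\zeta^i,\xi]$. Likewise, the elements $X^mF$
and $X^mYF$, for $m\ge0$ and $F$ in a basis of $W$, form a basis of
$\Omega$. To see this, give $t$ degree $2$ and $s$ degree $1$. The leading
parts of $X$ and $Y$ are then $t(N+s\partial_s+h)$ and $s(N+h)$, and the
operators in parentheses are diagonal with positive eigenvalues.

By Lemmas \ref{ylem} and \ref{polar}, $\rho(x^myu)=X^mY\rho(u)$ for
$u\in\cP^0$. Therefore, as complexes,
$$\cP^0[x]\oplus\Omega\ \cong\ \C[x,y]\otimes\big(\C[\zeta^i,\xi]\oplus W\big).$$
Under this identification, multiplication by $x^m$ or $x^my$ on the second
factor is the Wick product on the representatives \eqref{rep}, up to a
coboundary. By \eqref{rho}, $\C[\zeta^i,\xi]\oplus W$ is the direct sum of
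$\cN$ and the acyclic complex $(\wedge\G^*)\xi\oplus\wedge\G^*$. This
proves the first claim.

The map $K:\wedge\G^*\to W^+$ has kernel $\C$ and cokernel $\overline W$,
which proves the second.
\end{proof}

In this decomposition, $x$ has charge $1$, $\xi$ has charge $-1$, and $y$,
$\theta$ and $H^*(\G,S^+\G)$ have charge $0$. The part of $\overline W$ of
degree $r$ in $A$ has charge $r-1$.

\begin{thm}\label{products}
For every cocycle $(u,F)$ of $\mathcal C$,
\begin{equation}\label{op1}
x\,[u,F]=[xu,XF],\qquad
\Delta[u,F]=[(\partial_x\partial_\xi+\Delta_0+\partial_\theta)u,\,-\partial_sF].
\end{equation}
If in addition $u\in\cP$, and $v\in\cK$ is a cocycle, then
\begin{equation}\label{op2}
y\,[u,F]=[yu-\theta\partial_\tau u,\,-YF],\qquad
[v,0]\,[u,F]=[vu,\,(-1)^{|v|}\varpi(v)F].
\end{equation}
For cocycles $(f,F)$ and $(f',F')$ of $\cN$,
\begin{equation}\label{op3}
[f,F]\,[f',F']=[ff',\,(-1)^{|f|}fF'+(-1)^{|f'|}Ff'].
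\end{equation}
These formulas determine the dot product, $\Delta$ and the bracket on all
of $H^*(\W)$.
\end{thm}
\begin{proof}
Apply $x(-1)$, $\Delta$, $y(-1)$ or $\iota(v)(-1)$ to the representative
\eqref{rep}. Each of these operators preserves $\W_0$ and supercommutes
with $Q$ on $\tW_0$. Their action on $\iota(u)$ is given by the definition
of $\iota$ and Lemmas \ref{model} and \ref{ylem}. Their action on the
residue of $F\xi$ is given by Lemma \ref{polar}. This proves \eqref{op1}
and \eqref{op2}.

For \eqref{op3}, both representatives lie in the commutative algebra
$\widetilde\cO$. The elements $Q(F\xi)$ and $Q(F'\xi)$ are divisible by
$c$, so their product vanishes. The product of the representatives is
therefore
$$f(\zeta)f'(\zeta)-Q\big((-1)^{|f|}f(\zeta)F'\xi+F\xi f'(\zeta)\big),$$
and $f(\zeta)\xi=f(\psi)\xi$.

By Theorem \ref{linear}, the classes coming from $\cK$ and $\cN$ span
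$H^*(\W)$ over $\C[x,y]$. The product of two such classes is given by
\eqref{op2} or \eqref{op3}, and has the form $[u,F]$ with $u\in\cP$. We can
then multiply it by $y$ and by powers of $x$, and $y^2=0$ in cohomology.
So all dot products are determined. The bracket is given by \eqref{BV}.
\end{proof}

\begin{cor}\label{vir}
For $\G=0$ we have $H^*(\W)=\C[x,y]$, with $\Delta x^m=0$ and
$\Delta(yx^m)=(m+\frac32)x^m$. The brackets are
$$\{x^m,x^l\}=0,\qquad\{yx^m,x^l\}=-l\,x^{m+l},\qquad
\{yx^m,yx^l\}=(m-l)\,yx^{m+l}.$$
\end{cor}
\begin{proof}
Here $\cK=0$ and $\cN=\C$. Use Lemma \ref{xy} and \eqref{BV}.
\end{proof}

Thus $H^1$ is the Lie algebra $Vir_+$ spanned by the vector fields
$-x^{m+1}\partial_x$, $m\ge0$, and $H^0=\C[x]$ is its module of functions.
Equation (5.9) of \cite{L} has $m-l$ in place of $-l$ in the middle
relation, and this leads to the statement there that $H^0$ is the adjoint
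module. That statement needs the correction above: the class $1$ is
invariant, while the adjoint module of $Vir_+$ has no nonzero invariants.

\section{The Semisimple Case}
Let $\G$ be semisimple, so that $\tau=0$. We use three classical facts,
for which see \cite{GHV}.
\begin{enumerate}
\item For a finite-dimensional module $M$, we have
$H^*(\G,M)=M^\G\otimes\Lambda$. In particular, a cocycle with coefficients
in the sum of the nontrivial irreducible submodules is exact.
\item $\Lambda$ is an exterior algebra on primitive elements of odd degree
at least $3$. Those of degree $3$ are the elements
$\omega_\kappa=\frac16\kappa(\psi,[\psi,\psi])$, where $\kappa$ is an
invariant symmetric bilinear form. We identify $\kappa$ with
$\kappa(A,A)\in Z^\vee$.
\item A primitive element $f$ of degree $2r-1$ is transgressive: there are
$g_i\in S^i\G^*\otimes\wedge\G^*$ with
$(d+K)(f+g_1+\dots+g_{r-1})\in S^r\G^*$.
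\end{enumerate}

Let $R=\C[x,y]+Z_+[x,\xi,\theta]$, as in the introduction. It is generated
by $x$, $y$, and the elements $P$ and $P\xi$ for $P\in Z_+$, because
$hP\theta=Py-xP\xi$ and $hP\theta\xi=yP\xi$. Let $I$ be the free
$\C[x,y]$-module on symbols $w_F$ of ghost number $2$, linear in
$F\in Z^\vee_+$. We set $w_F=0$ for constant $F$. For $P\in Z$, let
$\partial_P=P(\partial_A)$ be the corresponding differential operator on
$Z^\vee$. Finally, let $T:\Lambda\to I\otimes\Lambda$ be the odd
derivation that sends $\omega_\kappa$ to $w_\kappa$ and kills the
primitive elements of higher degree.

The following is the precise form of Theorem \ref{main2}.

\begin{thm}\label{semisimple}
As an algebra, $H^*(\W)\cong(R\oplus I)\otimes\Lambda$, where $R$ is a
subalgebra, $I^2=0$, and
\begin{equation}\label{action}
P\,w_F=x^aw_{\partial_PF},\qquad(P\xi)\,w_F=x^{a-1}y\,w_{\partial_PF}
\end{equation}
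for $P\in Z_+$ homogeneous of degree $a$. For $f\in\Lambda$,
$u\in Z_+[x,\xi,\theta]$, and $F\in Z^\vee_+$ homogeneous of degree $r$,
the BV operator is given by
\begin{align*}
\Delta(x^mf)&=m\,x^{m-1}Tf,\\
\Delta(x^myf)&=(m+h+1)\,x^mf-m\,x^{m-1}y\,Tf,\\
\Delta(uf)&=(\partial_x\partial_\xi u+\partial_\theta u)\,f,\\
\Delta(x^mw_Ff)&=0,\\
\Delta(x^my\,w_Ff)&=(m+r+h)\,x^mw_Ff.
\end{align*}
\end{thm}
\begin{proof}
We begin with the localization map $\ell:H^*(\W)\to H^*(\cP[x])$, which
sends $[u,F]$ to the class of $u$. It respects products and $\Delta$. By
(1),
$$H^*(\cP[x])=Z[x,\xi,\theta]\otimes\Lambda,\qquad
H^*(\Omega)=Z^\vee[t,s]\otimes\Lambda.$$
For $P\in Z$, the span of the elements $\partial_{p_i}P$ contains no
trivial submodule. So by (1), $\Delta_0$ acts as zero on $H^*(\cP[x])$. In
the same way, $A^i\partial_{\psi^i}$ acts as zero on $H^*(\Omega)$, and
$P(D)$ acts there as $t^a\partial_P$.

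Since $H^*(\G,\G^*)=0$, for each $f\in\Lambda$ there is
$g\in\G^*\otimes\wedge\G^*$ with $dg=Kf$. Put $\hat f=[f,(-1)^{|f|}g]$.
For a cocycle $F\in\Omega$, put $\delta F=-(-1)^{|F|}[0,F]$. The long exact
sequence of $\cN$ shows that $H^*(\cN)$ is the direct sum of the classes
$\hat f$ and of $\delta(Z^\vee_+\otimes\Lambda)$. As $\Delta_0$ acts as
zero, $\ell$ maps $H^*(\cK)$ isomorphically onto
$Z_+[\xi,\theta]\otimes\Lambda$. By Theorem \ref{linear}, $\ell$ has image
$R\otimes\Lambda$, and its kernel is the free $\C[x,y]$-module on
$\delta(Z^\vee_+\otimes\Lambda)$. The kernel has square zero by
\eqref{op3}.

Next we split $\ell$. Let $H_{(q)}$ be the part of $H^*(\W)$ of charge
$q$; it is zero for $q<-1$. Elements of $Z^\vee_+$ have degree at least
$2$, so $\ker\ell$ lies in charge at least $1$. Hence $\ell$ is injective
on $H_{(-1)}$ and $H_{(0)}$. In $R\otimes\Lambda$, multiplication by $x^q$
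is a bijection from charge $0$ to charge $q$, for each $q\ge0$. It follows
that
$$H_{(-1)}\oplus\C[x]H_{(0)}$$
is a subalgebra, which $\ell$ maps isomorphically onto $R\otimes\Lambda$.
We identify the two. The elements $P$, $P\xi$ and $f$ then correspond to
$[P,0]$, $[P\xi,0]$ and $\hat f$.

We now compute the action on $\ker\ell$. By Theorem \ref{products}, the
map $\delta$ intertwines the operators
$$t(N+s\partial_s+h),\quad s(N+h),\quad t^a\partial_P,\quad
st^{a-1}\partial_P,\quad f,\quad\partial_s$$
on $H^*(\Omega)$ with $x$, $y$, $P$, $P\xi$, $f$ and $\Delta$,
respectively. It also kills $\C[t,s]$, which is spanned by the elements
$\rho(x^m\xi)$ and $\rho(x^m\theta\xi)$. For $m\ge2$ let
$\lambda_m=-\prod_{i=2}^{m-1}(h+i)$, so that $\lambda_2=-1$. For
$F\in Z^\vee_+$ of degree $r$, define $w_F=\lambda_r\,\delta F$. Then
$$x^mw_F=\lambda_{r+m}\,\delta(t^mF),\qquad
x^my\,w_F=\lambda_{r+m+1}\,\delta(t^msF).$$
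This identifies $\ker\ell$ with $I\otimes\Lambda$. It also gives
\eqref{action} and the last two formulas for $\Delta$.

It remains to find $\Delta$ on $R\otimes\Lambda$. Since $\Delta$ preserves
charge, it equals $\partial_x\partial_\xi+\partial_\theta$ in charges $-1$
and $0$. For $v\in H_{(0)}$, Lemma \ref{xy} gives
\begin{equation}\label{Dx}
\Delta(x^mv)=x^m\Delta v+m\,x^{m-1}Kv.
\end{equation}
The derivation $K$ acts on $R$ as $\partial_\xi$, as one sees on the
representatives of $x,y,P,P\xi$. The class $\hat f$ is represented by
$f(\zeta)-(-1)^{|f|}Q(g\xi)$. Since $Kf(\zeta)=0$ and
$\res K(g\xi)=Kg$, we obtain
$$K\hat f=-\delta(Kg).$$
For $f=\omega_\kappa$ we can take $g=\kappa(A,\psi)$. Then
$Kg=\kappa(A,A)$, so $K\hat f=w_\kappa$. For $f$ primitive of higher
degree, take $g=-g_1$ in (3). Then $Kg=dg_2$, so $K\hat f=0$. Thus $K$
restricts to $T$ on $\Lambda$.

Finally, $Z_+[x,\xi,\theta]$ annihilates each $w_\kappa$ by
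\eqref{action}, since $\partial_P\kappa$ is constant for $P\in Z_+$.
Substituting $v=f$, $v=yf$ and $v=uf$, with $u$ of charge $0$, into
\eqref{Dx} now gives the first three formulas.
\end{proof}

For $\G\ne0$, the splitting in Theorem \ref{semisimple} is not compatible
with the bracket, since $\{x,\omega_\kappa\}=w_\kappa$.

By \cite{DK}, a finite semisimple Lie conformal algebra is a direct sum of
current algebras of simple Lie algebras and of affine-Virasoro conformal
algebras of semisimple, possibly zero, Lie algebras. Translation is an
inner derivation exactly when no summand of the first kind occurs. The
Weil complex of a direct sum is the tensor product of the Weil complexes
of the summands, and we take $b$ to be the sum of their fields $b$. The
K\"unneth formula then gives the following.

\begin{cor}
For every finite semisimple Lie conformal algebra in which translation is
inner, the cohomology of the semi-infinite Weil complex is, as a BV
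algebra, a tensor product of the algebras described in Theorem
\ref{semisimple}.
\end{cor}

\end{document}
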